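# Algebraic tails in quantum irreversibility: the fidelity amplitude of the stadium billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fidelity amplitude averaged over an energy window measures the irreversibility of a quantum evolution without singling out an initial wave function. Simulations in the stadium billiard suggested that it decays exponentially, at a rate set by the Lyapunov exponent. We study its long-time behaviour rigorously in the semiclassical limit and find a power law. For a class of potentials that includes the one simulated, the amplitude has an oscillating $t^{-2}$ tail, whose coefficient we give in closed form. The exponent is sharp: for almost every potential of this class in a Gaussian ensemble, the locally averaged squared amplitude decays as $t^{-4+o(1)}$. We also show that if the window starts at the ground state, every billiard in $d$ dimensions has a $t^{-2d}$ tail for potentials with a nondegenerate interior maximum. In these settings the Lyapunov decay can only be a transient.

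**Keywords:** Quantum chaos, Irreversibility, Loschmidt echo, Billiards

## I. Introduction

Chaos makes a classical motion hard to reverse, because errors in the state are amplified. Unitary evolution preserves the distance between states, so Peres proposed to consider errors in the Hamiltonian instead [1]. The overlap between a state evolved with and without the error is the fidelity amplitude, and its squared modulus is the Loschmidt echo [2].

For wave packets in chaotic systems, Jalabert and Pastawski predicted a range of perturbations in which the echo decays at the Lyapunov rate [3]. This was soon observed in the stadium billiard [4]. Fluctuations of the local instability can change the rate, but leave the decay exponential [5].

The dependence on the initial state can be removed by taking a trace, and Ref. [6] obtained a Lyapunov decay of this trace for quantum maps. García-Mata, Roncaglia and Wisniacki [7] carried the idea to an infinite-dimensional Hilbert space, using the equal mixture of the lowest $m$ eigenstates. They simulated a stadium perturbed by four Gaussians and reported the Lyapunov regime as universal. The same model has since served to study quantum work [8], and the Lyapunov regime remains the standard picture for global perturbations [9]. Rigorous work on the echo has treated negatively curved surfaces, without giving a decay rate [10].

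Power laws are known for the fidelity of regular systems [11] and for local perturbations [12]. In the classical stadium, the orbits that bounce between the straight walls cause slow decay of correlations [13–16]. This does not settle the present question. A global perturbation dephases those orbits too, and their contribution is complex and could be cancelled by others.

In this work we determine the long-time law of the quantity of Ref. [7] in the semiclassical limit. We compute a $t^{-2}$ tail exactly (Theorem 2) and prove an upper bound with the same exponent (Theorem 3). A second mechanism, independent of the shape of the billiard, gives a $t^{-2d}$ tail (Theorem 1). To our knowledge these three results are new. All three hold on any interval of perturbation strengths.

Section II establishes the semiclassical limit and treats general billiards. Section III deals with the stadium. Section IV gives the conclusions and the limitations.

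## II. Billiards in the semiclassical limit

Let $\mathcal B\subset\mathbb R^d$ be a bounded billiard with piecewise smooth boundary. As usual, we require that almost every trajectory has only finitely many reflections in a finite time, all transversal and at smooth boundary points.

Let $H=-\hbar^2\Delta/2$ with Dirichlet conditions, and $H'=H+\hbar\kappa V$, with $V$ smooth on $\overline{\mathcal B}$. Let $\Pi$ project on $v_0^2/2\le H\le 1/2$, where $0\le v_0<1$. We study

$$
f_\hbar(\kappa,t)=\frac{\operatorname{tr}\,[e^{itH'/\hbar}e^{-itH/\hbar}\,\Pi]}{\operatorname{tr}\Pi}.
$$

The quantity of Ref. [7] is the case $v_0=0$. If $k_m$ is the largest wavenumber in their window and $\delta\xi$ their strength, then $\hbar=1/k_m$, $\kappa=\delta\xi/2k_m$, and $t$ is $2k_m$ times their time.

Let $\mu$ be the Liouville probability measure of the unit-speed flow. For a trajectory segment of length $L$, put

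$$
S_L=\int_0^L V(q_s)\,ds,\qquad A_L=S_L/L .
$$

The next formula is the dephasing representation of Vaníček [17]. For completeness we show that it is exact in the limit.

**Proposition 1.** For fixed $\kappa$ and $t>0$, as $\hbar\to0$, $f_\hbar(\kappa,t)$ converges to

$$
f(\kappa,t)=\frac{d}{(1-v_0^d)\,t^d}\int_{v_0t}^{t}L^{d-1}dL\int d\mu\; e^{i\kappa tA_L}. \tag{1}
$$

*Proof.* Let $\psi_z$ be the coherent state at $z=(q,p)$, restricted to $\mathcal B$. Its energy concentrates at $|p|^2/2$. By the Egorov theorem for billiards [18], for almost every $z$ with $q\in\mathcal B$ the density of $e^{-isH/\hbar}\psi_z$ concentrates at the classical position $q_s(z)$, except possibly at collision times.

With $M=e^{itH'/\hbar}e^{-itH/\hbar}$, Duhamel's formula gives

$$
\big\|M\psi_z-e^{i\kappa\int_0^tV(q_s)ds}\psi_z\big\|\le|\kappa|\int_0^t\big\|(V-V(q_s))e^{-isH/\hbar}\psi_z\big\|\,ds\to0 .
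$$

Now $(2\pi\hbar)^d\operatorname{tr}(M\Pi)=\int\langle\Pi\psi_z,M\Pi\psi_z\rangle\,dz$. The integrand is bounded by $\|\Pi\psi_z\|^2$. This bound converges almost everywhere to the indicator of $\{q\in\mathcal B,\ v_0\le|p|\le1\}$, and its integral converges to the volume of that set by Weyl's law. Generalised dominated convergence therefore applies. Setting $L=|p|t$ gives (1). ∎

We say that $f$ **has the tail** $\mathcal C(\kappa)e^{i\kappa wt}t^{-p}$ if, for every smooth $\chi$ with compact support in $(0,\infty)$,

$$
\lim_{t\to\infty}t^p\int\chi(\kappa)\,e^{-i\kappa wt}f(\kappa,t)\,d\kappa=\int\chi(\kappa)\,\mathcal C(\kappa)\,d\kappa. \tag{2}
$$

Other contributions cannot cancel such a tail. Indeed, let $I\subset(0,\infty)$ be a compact interval, let $\chi$ approximate $\overline{\mathcal C}$ in $L^2(I)$, and use the Cauchy–Schwarz inequality. This gives

$$
\liminf_{t\to\infty}\;t^{2p}\int_I|f(\kappa,t)|^2d\kappa\ \ge\ \int_I|\mathcal C(\kappa)|^2d\kappa. \tag{3}
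$$

Below, $c$ and $C$ are positive constants that may change from line to line. We write $\hat\chi(\tau)=\int\chi(\kappa)e^{-i\kappa\tau}d\kappa$. This function decays faster than any power, and

$$
\int_0^\infty\frac{\tau^{n-1}}{(n-1)!}\,\hat\chi(\tau)\,d\tau=\int\frac{\chi(\kappa)}{(i\kappa)^n}\,d\kappa. \tag{4}
$$

**Theorem 1.** Let $v_0=0$. Suppose that $V$ attains its maximum $w$ only at an interior point $q_*$, with Hessian $-K<0$. Then $f$ has the tail

$$
\frac{1}{|\mathcal B|\,\omega_d\det K}\left(\frac{4\sqrt3\,\pi}{i\kappa}\right)^{d}\frac{e^{i\kappa wt}}{t^{2d}},
$$

where $\omega_d$ is the volume of the unit ball.

*Proof.* Label a segment by its initial point $q$ and by $\eta=tp$, and let $A$ be the average of $V$ on it. For $p=2d$, the expression under the limit in (2) is

$$
\frac{t^d}{|\mathcal B|\omega_d}\int_{\mathcal B}dq\int_{|\eta|\le t}d\eta\;\hat\chi\big(t(w-A)\big).
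$$

Choose $\varrho$ so that the ball of radius $3\varrho$ about $q_*$ lies in $\mathcal B$. Trajectories cross this ball in straight lines. A segment with $|q-q_*|>\varrho$ or $|\eta|>\varrho$ thus spends a fixed fraction of its length farther than $\varrho/4$ from $q_*$, and has $w-A\ge c$. Such segments contribute $o(1)$.

The remaining segments are straight. With $q_c=q+\eta/2-q_*$, they satisfy $w-A\ge c(|q_c|^2+|\eta|^2)$ and

$$
w-A=Q+o(|q_c|^2+|\eta|^2),\qquad Q=\tfrac12\,q_c\cdot Kq_c+\tfrac1{24}\,\eta\cdot K\eta .
$$

Rescale $q_c$ and $\eta$ by $t^{-1/2}$. By dominated convergence, the limit is $(|\mathcal B|\omega_d)^{-1}\int\hat\chi(Q)\,dq_c\,d\eta$. The set $\{Q\le\tau\}$ has volume $(4\sqrt3\pi\tau)^d/(d!\det K)$, so (4) finishes the proof. ∎

This tail comes from slow particles near the top of the potential. It is present however chaotic the billiard may be.

## III. Stadium billiard

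Let $\mathcal B$ be the desymmetrised stadium. It consists of the rectangle $[0,l]\times[0,1]$ and a quarter disc of radius one, the *cap*, attached at $x=l$. Any $v_0\in[0,1)$ is now allowed.

### A. Decay law

Put $\bar V(x)=\int_0^1V(x,y)\,dy$, and let $\langle V\rangle$ be the average of $V$ over $\mathcal B$.

**Condition (B).** The function $\bar V$ attains its maximum $w$ on $[0,l]$ only at an interior point $x_*$, and $b=-\bar V''(x_*)>0$. Moreover $w>\langle V\rangle$, and the level set $\{V=w\}$ has zero area.

Changing $V$ to $-V$ conjugates $f$, so a minimum serves equally well. Define

$$
G(y)=\int_0^y[V(x_*,y')-w]\,dy',\qquad \Theta(k)=\int_0^1\cos[kG(y)]\,dy .
$$

**Theorem 2.** Under (B), $f$ has the tail $\mathcal C(\kappa)e^{i\kappa wt}t^{-2}$, where

$$
\mathcal C(\kappa)=\frac{8\sqrt3}{i\kappa\,b\,|\mathcal B|\,(1-v_0^2)}\int_{v_0}^1\Theta(\kappa/v)^2\,dv. \tag{5}
$$

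Since $\Theta$ is entire and $\Theta(0)=1$, the coefficient is nonzero for every $\kappa>0$.

The exponent has a simple origin. A fraction of order $1/t$ of the orbits is still bouncing in the rectangle at time $t$, and stationary phase in their position and drift costs another factor $1/t$. The next result shows that typically nothing decays more slowly.

**Theorem 3.** There are smooth functions $W_1,W_2,\dots$, with $\sum_j\|W_j\|_{C^n}<\infty$ for each $n$, that have the following property. Let $V$ be smooth, let $\alpha>0$, and let

$$
V_\xi=V+\alpha\sum_j\xi_jW_j ,
$$

where the $\xi_j$ are independent standard Gaussian variables. For all $\epsilon,\kappa_0>0$, the amplitude $f_\xi$ of $V_\xi$ satisfies

$$
\mathbb E\,|f_\xi(\kappa,t)|^2\le C\,t^{-4+\epsilon}\qquad(\kappa\ge\kappa_0,\ t\ge1), \tag{6}
$$

with $C$ independent of $V$.

**Corollary.** Fix a compact interval $I\subset(0,\infty)$ and set

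$$
F(T)=\frac1{T|I|}\int_T^{2T}dt\int_Id\kappa\,|f_\xi(\kappa,t)|^2 .
$$

For almost every $\xi$ such that $V_\xi$ satisfies (B), and for every $\epsilon>0$,

$$
c\,T^{-4}\le F(T)\le T^{-4+\epsilon}\qquad\text{for all large }T. \tag{7}
$$

If $V$ satisfies (B), then so does $V_\xi$, with probability tending to one as $\alpha\to0$.

*Proof.* The lower bound follows from (3) and (5). For the upper bound, apply (6) with a smaller $\epsilon$, Markov's inequality and the Borel–Cantelli lemma at $T=2^n$. Between these times, $F(T)\le F(2^n)+2F(2^{n+1})$.

The requirements on $\bar V$ and $\langle V\rangle$ in (B) are open in the $C^2$ norm. We shall take $W_1=x$. By Fubini's theorem, $\partial_xV_\xi$ is then almost surely nonzero almost everywhere, so all level sets of $V_\xi$ have zero area. ∎

### B. Classical ingredients

The motion in $\mathcal B$ unfolds to the full stadium, with functions extended evenly. A visit to a cap has length at most $\pi+4$. Let $X$ be the set of first collisions with the arc in each visit, $P$ the return map to $X$, and $\nu$ its invariant probability measure.

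The map $P$ is modelled by a Young tower [19] with exponential tails [14–16]. We use the standard theory of such towers in the following form.

Let $\Phi:X\to\mathbb R^k$ be Lipschitz, with mean $\bar\Phi$, sums $\Phi_n=\sum_{j<n}\Phi\circ P^j$ and asymptotic covariance $\Sigma$. Up to a bounded coboundary, $\Phi$ lifts to a function $\Psi$ on the quotient tower [20, Lemma 3.2]. For small $\zeta\in\mathbb C^k$, the sums of $\Psi$ obey [21, 22]

$$
\Big|\int e^{\zeta\cdot\Psi_n}\Big|\le C|\lambda(\zeta)|^n,\qquad
\ln\lambda(\zeta)=\zeta\cdot\bar\Phi+\tfrac12\,\zeta\cdot\Sigma\zeta+O(|\zeta|^3).
$$

A tower of period $p>1$ is first split into $p$ mixing towers for $P^p$. We need three facts.

- **(D1)** If $k=1$ and $\bar\Phi<0$, then $\nu\{\Phi_n>0\}\le Ce^{-cn}$. This is Markov's inequality with a small $\zeta>0$.
- **(D2)** If $\Sigma$ is positive definite, then $\Phi_n$ falls in any given unit ball with probability at most $Cn^{-k/2}$. This is Esseen's concentration inequality [23] with imaginary $\zeta$.
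- **(D3)** The periodic orbits of the tower project to finite sets $\gamma$ whose union is dense in $X$. If $k=1$ and $\Sigma=0$, the average of $\Phi$ over each $\gamma$ equals $\bar\Phi$. This is the coboundary criterion [20, Corollary 2.3(c)].

We also need to average over the bouncing motion. Call a segment *confined* if it stays in the rectangle. Let $u$ be its initial horizontal velocity, and unfold its vertical motion. Then

$$
x_s=|x_0+us|,\qquad y_s=y_0+s\sqrt{1-u^2},\qquad y_0\in\mathbb R/2\mathbb Z,\qquad |u|L\le2l .
$$

Extend $\mathcal G(x,y)=\int_0^y[V(x,y')-\bar V(x)]\,dy'$, and likewise $G$, as odd 2-periodic functions of $y$. Differentiating $\mathcal G(x_s,y_s)$ gives

$$
S_L-\int_0^L\bar V(x_s)\,ds=\frac{[\mathcal G(x_s,y_s)]_0^L-\int_0^L\dot x_s\,\partial_x\mathcal G\,ds}{\sqrt{1-u^2}}. \tag{8}
$$

The left side is bounded uniformly over confined segments. For $|u|\le1/2$ this follows from (8), and otherwise $L\le4l$.

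**Lemma 1.** Under (B) there is $w'<w$ such that

$$
\mu\{\text{not confined},\ A_L>w'\}\le Ce^{-cL}.
$$

*Proof.* The averages of $\bar V(|x|)$ over the intervals $[x_0,l]$, $-l\le x_0\le l$, have a maximum $w_1<w$. Choose

$$
\max(w_1,\langle V\rangle)<w''<w'<w .
$$

By (8), the integral of $V-w''$ is at most $C$ over any confined segment that begins or ends at a cap.

Let $\varphi(z)$ be the integral of $V-w''$ from $z\in X$ to $Pz$. It is therefore bounded above. It is continuous almost everywhere, and its mean is negative because $w''>\langle V\rangle$.

The Lipschitz functions $\sup_{z'}[\varphi(z')-j\operatorname{dist}(z,z')]$ decrease to $\varphi$ almost everywhere as $j\to\infty$. So one of them is a majorant $\Phi\ge\varphi$ with negative mean.

Consider a segment that is not confined. If it contains no point of $X$, then $S_L-w''L\le C$. If it contains $n+1$ such points, the first being $z$, then $S_L-w''L\le C+\Phi_n(z)$. For large $L$, the inequality $A_L>w'$ thus forces $\Phi_n(z)>0$ and $n\ge cL$.

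The initial condition precedes $z$ by at most $L$. By (D1), its measure is at most $CL\sum_{n\ge cL}e^{-cn}$. ∎

### C. The bouncing-ball tail

We prove Theorem 2. For $p=2$, the expression under the limit in (2) is

$$
\frac{2}{1-v_0^2}\int_{v_0t}^tL\,dL\int d\mu\;\hat\chi\big(t(w-A_L)\big). \tag{9}
$$

**Sets of finite measure do not contribute.** Along a trajectory, the derivative $V(q_L)-w$ of $S_L-wL$ vanishes almost everywhere on the zero set of $S_L-wL$. Since $\{V=w\}$ has zero area, $\{A_L=w\}$ is a null set for $L\,dL\,d\mu$. By dominated convergence, any fixed set of finite measure contributes $o(1)$ to (9).

**Segments that are not confined do not contribute.** Those with $A_L>w'$ form a set of finite measure, by Lemma 1. The others have measure $O(t^2)$ and integrand $O(t^{-3})$.

**The action of confined segments.** Let $L$ be large. Put $\eta=uL$, $x_c=x_0+\eta/2-x_*$ and $r^2=x_c^2+\eta^2$. Define

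$$
D=w-\int_0^1\bar V(|x_0+s\eta|)\,ds .
$$

By (B), $D\ge cr^2$ everywhere. Near the origin, $\partial_rD\ge cr$ and

$$
D=Q+o(r^2),\qquad Q=b\,(x_c^2/2+\eta^2/24).
$$

In (8) we have $x_s=x_*+O(r)$ and $y_L=y_0+L+O(\eta^2/L)$. Hence

$$
wL-S_L=LD-\Delta_L(y_0)+O(r),\qquad \Delta_L(y_0)=G(y_0+L)-G(y_0). \tag{10}
$$

In these variables the measure is

$$
d\mu=\frac{1+O(L^{-2})}{2\pi|\mathcal B|L}\,dx_c\,d\eta\,dy_0 .
$$

We claim that for every $h>0$,

$$
\mu\{\text{confined},\ |wL-S_L|\le h\}\le CL^{-2}(h+L^{-1/2}). \tag{11}
$$

For $h\ge1$ this follows from $D\ge cr^2$. For $h<1$ we have $r\le CL^{-1/2}$. At fixed $y_0$, Eq. (10) then restricts $D$ to an interval of length $C(h+L^{-1/2})/L$. Because $\partial_rD\ge cr$, the corresponding area is at most a constant times this length. This proves (11).

Summing (11) over dyadic values of $t|w-A_L|$, we find that the confined segments with $L_1\le L\le\delta t$ contribute at most

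$$
C\int_{L_1}^{\delta t}\Big(\frac1t+L^{-3/2}\Big)dL\le C(\delta+L_1^{-1/2}).
$$

The segments with $L\le L_1$ form a set of finite measure.

**The main term.** It remains to treat $L=vt$ with $\max(v_0,\delta)\le v\le1$. Rescale $x_c$ and $\eta$ by $L^{-1/2}$. The set $\{Q\le\tau\}$ has area $4\sqrt3\pi\tau/b$. Using (10), dominated convergence and (4), we obtain, uniformly in $v$,

$$
\begin{aligned}
L^2\int_{\rm conf}\hat\chi\big(t(w-A_L)\big)\,d\mu
&=\frac{2\sqrt3}{b|\mathcal B|}\int_0^2dy_0\int_0^\infty\hat\chi\Big(\frac{\tau-\Delta_L(y_0)}{v}\Big)d\tau+o(1)\\
&=\frac{2\sqrt3\,v}{b|\mathcal B|}\int\frac{\chi(\kappa)}{i\kappa}\int_0^2e^{i\kappa\Delta_L(y_0)/v}\,dy_0\,d\kappa+o(1).
\end{aligned}
$$

Insert this into (9), where $L\,dL/L^2=dv/v$. The last integral over $y_0$ is 2-periodic in $L=vt$. As $t\to\infty$, the integration over $v$ replaces it by its average over a period,

$$
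\frac12\Big|\int_0^2e^{i\kappa G(y)/v}dy\Big|^2=2\,\Theta(\kappa/v)^2 .
$$

Letting $\delta\to0$ and $L_1\to\infty$ gives (5). ∎

### D. The matching upper bound

We prove Theorem 3. Averaging over a few added directions in the space of potentials is the method of prevalence [24]. Here two directions, $W_1=x$ and $W_2=x^2$, dephase the orbits that rarely visit the cap. The other $W_j$ dephase the orbits that visit it often.

Fix a small disc in the interior of the cap. For smooth $W$ supported in it, let $\Phi_W(z)$ be the integral of $W$ over the visit containing $z\in X$.

This function is Lipschitz. It is a sum of integrals over consecutive chords of a circle, and the number of chords is bounded whenever they can meet the disc. That number changes only when a collision crosses an end of the arc. The chord then gained or lost lies in the other half of the circle and contributes nothing.

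**Lemma 2.** There are $W_3,W_4,\dots$, supported in the disc, such that $(\Phi_{W_3},\dots,\Phi_{W_k})$ has positive definite covariance for every $k$.

*Proof.* The asymptotic variance of $\Phi_W$ is a nonnegative quadratic form in $W$. We must show that its null space has infinite codimension.

Suppose not. By (D3), the functionals $W\mapsto\sum_{z\in\gamma}\Phi_W(z)$ then span a finite-dimensional space. Each is carried by finitely many chords, so all of them are carried by one finite union of chords.

Take a nonzero $W\ge0$ supported away from this union. Then $\Phi_W$ vanishes on every $\gamma$. But it is positive on an open set, which contradicts the density of the sets $\gamma$. ∎

We rescale these functions so that $\|W_j\|_{C^j}\le2^{-j}$. From now on, $\|\cdot\|$ is the root mean square over $\xi$, and $A_L$ refers to $V_\xi$.

**Lemma 3.** Let $\mathbf m=(m_1,m_2)$ be a smooth map on a bounded set $E\subset\mathbb R^2$, with nonzero Jacobian and at most six preimages per point. Let $|\phi|\le1$, with $\phi$ independent of $\xi_1,\xi_2$. Then

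$$
\Big\|\int_E\phi\;e^{ia\alpha(\xi_1m_1+\xi_2m_2)}\Big\|^2\le\frac{C}{a^2}\int_E\frac{1}{|\det\mathbf m'|}.
$$

*Proof.* The integral is the Fourier transform of the density obtained by summing $\phi/|\det\mathbf m'|$ over preimages. Bound the Gaussian weight of $(\xi_1,\xi_2)$ by a constant and use Plancherel's theorem. Then apply the Cauchy–Schwarz inequality to the sum over preimages, and change variables back. ∎

Fix $0<\epsilon<1/4$. For $|\phi(L)|\le1$, large $\Lambda$ and $a\ge\kappa_0\Lambda$, we shall show that

$$
Z=\frac1\Lambda\int_\Lambda^{2\Lambda}\phi(L)\,dL\int d\mu\;e^{iaA_L}
\qquad\text{satisfies}\qquad \|Z\|\le C\Lambda^{-2+4\epsilon}. \tag{12}
$$

This suffices. Splitting (1) into dyadic ranges $\Lambda\le t$, with $a=\kappa t$, gives $\|f_\xi\|\le Ct^{-2}(1+\sum_\Lambda\Lambda^{4\epsilon})\le Ct^{-2+4\epsilon}$. Renaming $\epsilon$ gives (6).

Cut each trajectory into *pieces*. A piece is either a visit to the cap or a *leg*, that is, a monotone crossing between $x=0$ and $x=l$. Every third piece is a visit. Set $N=\lceil\Lambda^\epsilon\rceil$, and split $Z$ into three parts according to the number of pieces that the segment meets.

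**Case 1: more than $N$ pieces.** Let $\mathbf S$ be the vector of integrals of $W_3,\dots,W_k$ along the segment. Square this part of $Z$ and average over $\xi_3,\dots,\xi_k$. The result is at most the integral, over pairs of segments, of

$$
\exp\Big(-\tfrac12a^2\alpha^2\,|\mathbf S/L-\mathbf S'/L'|^2\Big)\le\exp\big(-c\,|\mathbf S-L\mathbf S'/L'|^2\big).
$$

Fix $L$ and the primed segment. The other segment contains $n\ge cN$ points of $X$. If $z$ is the first, then $\mathbf S=\Phi_n(z)+O(1)$, where $\Phi=(\Phi_{W_3},\dots,\Phi_{W_k})$. The initial condition precedes $z$ by at most $2\Lambda$.

By Lemma 2 and (D2), summed over a covering by unit balls, the integral is at most

$$
C\Lambda\sum_{n\ge cN}n^{-(k-2)/2}.
$$

This is $O(\Lambda^{-4})$ once $k$ is large enough, depending on $\epsilon$.

In the two remaining cases, $m_1$ and $m_2$ denote the averages of $x$ and $x^2$ along the segment. We use Lemma 3, absorbing all other terms of $V_\xi$ into $\phi$.

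**Case 2: one piece.** The segment lies in a leg. At fixed $L$ and $y_0$,

$$
m_1=x_0+uL/2,\qquad m_2=m_1^2+u^2L^2/12,\qquad |u|\le l/L .
$$

This map of $(x_0,u)$ is at most two-to-one, with Jacobian $uL^2/6$. The range $|u|\le\Lambda^{-2}$ contributes $O(\Lambda^{-2})$ by its measure. By Lemma 3, the rest has squared norm at most $Ca^{-2}\Lambda^{-2}\ln\Lambda$. Minkowski's inequality in $L$ and $y_0$ bounds this part of $Z$ by $C\Lambda^{-2}\sqrt{\ln\Lambda}$.

**Case 3: between two and $N$ pieces.** Let $Y$ be the section formed by the starting points of pieces. It lies over the lines $x=0$ and $x=l$. Its invariant flux measure $\nu_Y$ has density $|u|$ with respect to height and angle, so $\nu_Y\{|u|\le\tau\}\le C\tau^2$.

Put the origin of time at the first point $z\in Y$ of the segment. The segment is then an interval $[s_0,s_1]$, with $s_0$ in piece $0$ and $s_1$ in piece $j$, where $1\le j<N$. Moreover,

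$$
d\mu\,dL=c\,d\nu_Y(z)\,ds_0\,ds_1 .
$$

Let $u_*(z)$ be the smallest horizontal speed of the legs among pieces $0,\dots,N-1$. By invariance of $\nu_Y$, and because $\Lambda\le N(C+l/u_*)$,

$$
\nu_Y\{u_*\le\tau\}\le CN\tau^2,\qquad u_*\le CN/\Lambda. \tag{13}
$$

Fix $z$ and $j$. Let $Z_j(z)$ be the integral of $\phi\,e^{iaA_L}$ over the allowed set $E$ of pairs $(s_0,s_1)$. This set lies in a square of side $2\Lambda$. If piece $0$ or piece $j$ is a visit, then $E$ has area $O(\Lambda)$, and $|Z_j|\le C\Lambda$.

Suppose now that both are legs, and write $x_-=x_{s_0}$ and $x_+=x_{s_1}$. These are linear functions of $s_0$ and $s_1$, with slopes of modulus at least $u_*$. For $i=1,2$,

$$
\partial_{s_0}m_i=\frac{m_i-x_-^i}{L},\qquad \partial_{s_1}m_i=\frac{x_+^i-m_i}{L}.
$$

Therefore $|\det\mathbf m'|=J/L^2$, where

$$
J=|x_+-x_-|\,\frac{|R|}{L},\qquad
R=\int_{s_0}^{s_1}(x_s-x_-)(x_s-x_+)\,ds=L\big[\sigma^2+(m_1-x_-)(m_1-x_+)\big],
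$$

and $\sigma^2=m_2-m_1^2$.

Prescribing $m_1$ and $m_2$ gives polynomial equations of degrees at most two and three in $(s_0,s_1)$. By Bézout's theorem, they have at most six solutions with $J\ne0$.

*Lower bound on $\sigma$.* In each piece, $x$ spends a time at most $h/u_*+C$ in any interval of length $h$. For $h=u_*\Lambda/4N$, the total time is at most $L/2$. Hence $\sigma^2\ge h^2/8$, and

$$
\sigma\ge\sigma_0:=\frac{u_*\Lambda}{12N}.
$$

*The set where $J$ is small.* We claim that

$$
\operatorname{area}\big(E\cap\{J\le\tau\}\big)\le C\beta\tau,\qquad
\beta=\frac{\Lambda}{u_*\sigma_0^2}=\frac{144N^2}{u_*^3\Lambda}. \tag{14}
$$

Where $|R|\ge L\sigma^2/2$, the condition $J\le\tau$ gives $|x_+-x_-|\le2\tau/\sigma_0^2$. For each $s_0$ this restricts $s_1$ to a length $4\tau/(u_*\sigma_0^2)$, as required.

Where $|R|<L\sigma^2/2$, we have $(m_1-x_-)(m_1-x_+)<-\sigma^2/2$. Thus $|x_+-x_-|\ge\sqrt2\,\sigma_0$, and so $|R|\le C\Lambda\tau/\sigma_0$. Also, one of $|m_1-x_\pm|$ is at least $\sigma_0/\sqrt2$. Since

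$$
\partial_{s_0}R=-\dot x_-L\,(m_1-x_+),\qquad \partial_{s_1}R=-\dot x_+L\,(m_1-x_-),
$$

one of these derivatives has modulus at least $u_*\Lambda\sigma_0/\sqrt2$.

Now $R$ is a polynomial of degree at most three in $(s_0,s_1)$, so it has at most three intervals of monotonicity in each variable. The variable with the large derivative is therefore restricted to a set of length $C\tau/(u_*\sigma_0^2)$. The other ranges over a length at most $2\Lambda$. This proves (14).

*Conclusion.* By (14), the region $J\le u_*^3$ has area $O(N^2/\Lambda)$, which is $O(\Lambda)$. On its complement, $J$ is bounded above, and a dyadic sum gives $\int J^{-1}\le C\beta\ln(2/u_*)$. Lemma 3 and $a\ge\kappa_0\Lambda$ yield

$$
\|Z_j(z)\|\le C\Lambda+CN\Lambda^{-1/2}\,u_*^{-3/2}\sqrt{\ln(2/u_*)}\,.
$$

Integrating with (13), we obtain

$$
\int\|Z_j\|\,d\nu_Y\le\frac{C\big(N^3+N^{5/2}\sqrt{\ln\Lambda}\big)}{\Lambda}\le\frac{CN^3}{\Lambda}.
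$$

Sum over $j<N$ and divide by $\Lambda$. By Minkowski's inequality, this part of $Z$ has norm at most $CN^4\Lambda^{-2}$.

The three cases together give (12). The potential $V$ entered only through factors of modulus one, so the constants do not depend on it. ∎

### E. The four-Gaussian potential

We check that the potential of Ref. [7] is covered. There $l=1$, and we place the square part of the billiard at $[0,1]^2$. The Gaussians have width $0.1$. The positive ones are centred at $(0.2,0.4)$ and $(0.5,0.15)$, and the negative ones at $(0.67,0.5)$ and $(0.3,0.75)$.

With $g(x)=e^{-50x^2}$, we have $\bar V=0.1\sqrt{2\pi}\,U$, where

$$
U(x)=c_1g(x-0.2)+c_3g(x-0.5)-c_2g(x-0.67)-c_4g(x-0.3).
$$

The weights satisfy $0.9999<c_1,c_2<1$, $0.933<c_3<0.934$ and $0<c_4<1$. In particular $U(0.7)<-0.82$.

Outside $[0.62,0.74]$ the function $U$ is larger than this:

- For $x\le0.45$, $U\ge-0.1\max|g'|-10^{-4}-g(0.22)>-0.70$.
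- For $0.45\le x\le0.62$, $U\ge c_3g(0.12)-g(0.05)-g(0.15)>-0.76$.
- For $x\ge0.74$, $U\ge-g(0.07)-g(0.44)>-0.79$.

On $[0.62,0.74]$, both positive Gaussians are convex. Using $g''=100(100x^2-1)g$, we find there

$$
U''\ge-c_2\,g''(0.07)-g''(0.32)>34 .
$$

So $\bar V$ has a unique, nondegenerate, interior minimum, with value below $-0.2$. On the other hand, $\langle V\rangle\ge-4\pi(0.1)^2/|\mathcal B|>-0.08$. The level sets of $V$ have zero area because $V$ is analytic and not constant.

Hence $-V$ satisfies (B). For this potential, $\int_I|f|^2d\kappa\ge ct^{-4}$ at all large times, on every interval $I$ of strengths.

## IV. Conclusions

The window-averaged fidelity amplitude was introduced in Ref. [7] as a state-independent route to the Lyapunov regime in realistic systems. We have shown that in the stadium its semiclassical limit decays algebraically. The bouncing-ball orbits produce the tail (5), which is fixed by the potential near a single vertical line. For typical potentials satisfying (B), Eq. (7) shows that they set the decay exponent of the whole signal. That exponent is independent of the strength and of the detailed form of the perturbation, and the Lyapunov exponent does not enter it.

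Choosing a billiard without bouncing balls does not restore an exponential law for a window that starts at the ground state. By Theorem 1, slow particles then produce a $t^{-2d}$ tail.

These results have three limitations.

1. The limit $\hbar\to0$ is taken first. By Proposition 1 and bounded convergence, the lower bounds hold for the quantum amplitude at each large time once the window contains enough levels. We do not estimate how many are needed.
2. The tails are defined after averaging over an interval of strengths, which may be arbitrarily short. We do not claim a pointwise asymptotic formula.
3. The upper bound holds for almost every potential in the ensemble. For the exact four-Gaussian potential, we prove only the tail and the lower bound.

An exponential stage at intermediate times, such as the one observed in Ref. [7], is compatible with these theorems. It cannot persist on any interval of perturbation strengths.
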